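\documentclass[a4paper,11pt,oneside]{amsbook}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Ha}{{\mathbb C^+}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

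\title{Semimartingales, Brownian Excursions, and Loewner Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a random Loewner chain in the upper half-plane to every quasi-left-continuous real semimartingale. We prove that the semimartingale is the position, in conformal coordinates, at which a planar Brownian excursion leaves the hulls of this chain for the last time. The chain is unique, and up to real translations every Markovian exploration of the excursion by an additive Loewner chain arises in this way. Deterministic chains give the Markov processes of monotone probability, Brownian motion gives ${\rm SLE}_2$, and the Bercovici--Pata correspondence between classical and monotone L\'evy processes becomes a change of frame in Loewner's equation.

Furthermore, the Markov process of every deterministic chain has the chaotic representation property, and its chaos space is a monotone Fock space.
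\end{abstract}

\maketitle

\chapter*{Preface}

Franz, Hasebe and Schlei{\ss}inger showed that a Loewner chain in the half-plane encodes a real Markov process, and through it a quantum process with monotonically independent increments. The Markov process is defined by a formula for Cauchy transforms. This formula does not say what the process has to do with the shapes of the growing hulls. The class of processes it produces is also quite special: it contains neither Brownian motion nor the Poisson process.

We show that the process records where a planar Brownian path leaves the hull for the last time. Once the hulls are allowed to react to the path, the same mechanism produces every semimartingale without predictable jumps, each from exactly one chain. Thus Loewner chains are a geometric form of the predictable characteristics of a real process, and monotone probability is the case in which this geometry is not random.

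\chapter{Introduction}

\section{Loewner chains and monotone probability}

Let $\Ha$ be the upper half-plane. The \emph{$F$-transform} of a probability measure $\mu$ on $\R$ is defined by $1/F_\mu(z)=\int(z-x)^{-1}\mu(\dd x)$. The $F$-transforms are exactly the holomorphic maps $F\colon\Ha\to\Ha$ with $F(iy)/(iy)\to1$ as $y\to\infty$, and they satisfy $\Im F(z)\ge\Im z$. Muraki's monotone convolution is given by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$.

\begin{definition}
Let $(F_{st})_{0\le s\le t}$ be $F$-transforms which depend continuously on $(s,t)$ for locally uniform convergence, with $F_{ss}={\rm id}$ and $F_{su}=F_{st}\circ F_{tu}$. The family $F_t=F_{0t}$ is called an \emph{additive Loewner chain}, or simply a \emph{chain}.
\end{definition}

All these maps are univalent \cite[Theorem 3.16]{FHS}. We write
\[
D_t=F_t(\Ha),\qquad g_t=F_t^{-1},\qquad T_z=\inf\{t: z\notin D_t\},
\]
and call the increasing sets $\Ha\setminus D_t$ the \emph{hulls}. A chain has \emph{finite variation} if $t\mapsto g_t(z)$ has locally finite variation on $[0,T_z)$ for every $z$. This is only a normalization. It can always be achieved by real translations which do not move the hulls (Lemma \ref{lem:normalize}).

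Extending work of Biane \cite{Bi}, Letac and Malouche \cite{LM}, and Franz and Muraki \cite{FM}, the memoir \cite{FHS} gives bijections between chains, quantum processes with monotonically independent increments, and \emph{$\rhd$-homogeneous Markov processes}. The Markov process $M$ of a chain is determined by $M_0=0$ and
\begin{equation}\label{eq:markov}
\E\Big[\frac1{z-M_t}\,\Big|\,\cF_s\Big]=\frac1{F_{st}(z)-M_s},\qquad s\le t,\ z\in\Ha .
\end{equation}

\section{Brownian excursions}

For $z\in\Ha\cup\R$, let $Q_z$ be the law of the planar process started at $z$ whose real part is a Brownian motion and whose imaginary part is an independent three-dimensional Bessel process. For $x\in\R$, this is the \emph{Brownian excursion} from $x$ to $\infty$ in $\Ha$.

Let $f$ be a non-constant holomorphic function and $e$ a path which lies in its domain at all positive times. We denote by $f[e]$ the image of $e$ with the Brownian clock:
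\[
f[e]\Big(\int_0^u|f'(e_s)|^2\,\dd s\Big)=f(e_u),\qquad u>0 .
\]
We say that $f[e]$ is defined if these integrals are finite and $f(e_u)$ converges as $u\downarrow0$.

Fix a filtered probability space $(\Omega,\cF,(\cF_t),\PP)$ satisfying the usual conditions. A random chain is \emph{adapted} if each $F_t(z)$ is $\cF_t$-measurable.

\begin{definition}\label{def:explore}
Let $F$ be an adapted chain and $X$ an adapted real c\`adl\`ag process with $X_0=0$. We say that $(F,X)$ \emph{explores a Brownian excursion} if an extension of the probability space carries a path $B$ of law $Q_0$ with the following properties for every $t\ge0$.
\begin{enumerate}[\rm(a)]
\item Almost surely, $\sigma_t=\sup\{u\ge0:B_u\notin D_t\}$ is finite and $E^t=g_t[B_{\sigma_t+\cdot}]$ is defined.
\item The conditional law of $E^t$ given $\cF_t$ is $Q_{X_t}$.
\end{enumerate}
\end{definition}

In particular $X_t=\lim_{u\downarrow\sigma_t}g_t(B_u)$. So $X_t$ labels the prime end through which $B$ finally enters $D_t$, and the rest of $B$ is a fresh excursion in $D_t$.

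\section{Summary of results}

A process is \emph{quasi-left-continuous} if at every predictable time it almost surely does not jump. Let $X$ be a quasi-left-continuous semimartingale with $X_0=0$. Let $(b,c,\nu)$ be its characteristics for the truncation function $h\one_{|h|\le1}$, see \cite[Section II.2]{JS}. We define the \emph{characteristic field} of $X$ by
\begin{equation}\label{eq:field}
A(z,\dd t)=-\dd b_t+\frac{\dd c_t}{X_{t-}-z}+\int_\R\Big(\frac{h^2}{X_{t-}+h-z}-h\one_{|h|>1}\Big)\nu(\dd t,\dd h).
\end{equation}
The Loewner equation $\dd g_t(z)=-A(g_t(z),\dd t)$, $g_0(z)=z$, defines an adapted chain of finite variation (Section \ref{sec:char}). We call it the \emph{characteristic chain} of $X$. Our main result is the following. It involves no moment conditions.

\begin{theorem}\label{thm:main}
Let $X$ be an adapted real c\`adl\`ag process with $X_0=0$, and let $F$ be an adapted chain of finite variation. The following statements are equivalent.
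\begin{enumerate}[\rm(1)]
\item $X$ is a quasi-left-continuous semimartingale and $F$ is its characteristic chain.
\item For every $z\in\Ha$, the process $N_t(z)=1/(g_t(z)-X_t)$ is a local martingale on $[0,T_z)$.
\item $(F,X)$ explores a Brownian excursion.
\end{enumerate}
If they hold, then $B$ can be chosen so that $E^t$ has law $Q_{X_t}$ even conditionally on $\cF_t$, $\sigma_t$ and the path $B$ up to time $\sigma_t$.
\end{theorem}

Thus every quasi-left-continuous semimartingale is the last-exit process of a Brownian excursion for exactly one chain of finite variation. This may be compared with Monroe's theorem \cite{Mo} that every semimartingale is a time change of linear Brownian motion. Here the time of $X$ is left unchanged, and the representing chain is unique.

The proof starts from a pathwise form of monotone convolution. If an excursion starts from a point of law $\delta_x\rhd\mu$, then its image under $F_\mu$ is the final part of an excursion from $x$, whether or not $F_\mu$ is univalent. By iteration, every process in discrete time is embedded exactly. Along a fine grid, the resulting compositions converge to the characteristic chain. For the converse, we identify $\Im N_t(z)$, up to a constant factor, as the density of one measure with respect to another on the product of $\Omega$ with the path space.

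For deterministic chains the construction is explicit. One excursion carries the Markov processes of all chains at once.

\begin{theorem}\label{thm:det}
Let $B$ have law $Q_0$, and let $F=F_\mu$ be univalent. Then $\sigma_F=\sup\{u:B_u\notin F(\Ha)\}$ is almost surely finite, and
\[
\xi_F=\lim_{u\downarrow\sigma_F}F^{-1}(B_u)
\]
exists and has law $\mu$. Given $\xi_F$, the path $F^{-1}[B_{\sigma_F+\cdot}]$ has law $Q_{\xi_F}$. For every chain $(F_t)$, the process $(\xi_{F_t})$ is its $\rhd$-homogeneous Markov process.
\end{theorem}

For $\gamma\in\R$ and a finite measure $\rho$ on $\R$, put
\[
a^{\gamma,\rho}(z)=-\gamma+\int_\R\frac{1+hz}{h-z}\,\rho(\dd h).
\]
The flow of $a^{\gamma,\rho}$ is the chain of a monotone L\'evy process \cite[Section 4.8]{FHS}. The same pair describes the classical L\'evy process with exponent
$i\gamma u+\int(e^{iuh}-1-\frac{iuh}{1+h^2})\frac{1+h^2}{h^2}\rho(\dd h)$.
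This matching is the monotone Bercovici--Pata correspondence. It now has a geometric meaning: in the monotone case the vector field is at rest, and in the classical case it moves with the exit point.

\begin{theorem}\label{thm:dictionary}
Let $X$ be a quasi-left-continuous semimartingale with $X_0=0$, characteristic field $A$ and characteristic chain $F$. All properties below refer to the filtration $(\cF_t)$.
\begin{enumerate}[\rm(a)]
\item $X$ is a $\rhd$-homogeneous Markov process if and only if $F$ is deterministic.
\item $X$ is the Markov process of the monotone L\'evy process with pair $(\gamma,\rho)$ if and only if $A(z,\dd t)=a^{\gamma,\rho}(z)\,\dd t$.
\item $X$ is the classical L\'evy process with pair $(\gamma,\rho)$ if and only if $A(z,\dd t)=a^{\gamma,\rho}(z-X_t)\,\dd t$.
\item If $X$ is a locally square-integrable martingale, then $\langle X\rangle_t$ is the half-plane capacity of the hull: $F_t(iy)=iy-\langle X\rangle_t/(iy)+o(1/y)$.
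\end{enumerate}
\end{theorem}

\begin{remark}
Some special cases were known. If $X$ is Brownian motion, the chain is ${\rm SLE}_2$. Then $\Im N_t(z)$ is the Poisson kernel observable of Lawler, Schramm and Werner \cite{LSW}, and a coupling of ${\rm SLE}_2$ with Brownian motion as its loop-erasure is due to Zhan \cite{Zh}. Berestycki and Sauzedde \cite{BS} recently constructed such a coupling by adding loops. Two other cases are last-exit forms of Spitzer's construction of the Cauchy process \cite{Sp} and of Az\'ema's martingale \cite{Az}, see Section \ref{sec:examples}. For deterministic chains, the martingales $N_t(z)$ appear in \cite[Section 4.8]{FHS}.

Hasebe and Hotta \cite{HH} and Hasebe, Hotta and Murayama \cite{HHM} matched deterministic chains with the laws of classical additive processes by identifying generators. Soong and Hasebe \cite{SH} settled the conjectures of \cite{FHS} on limit distributions. These results concern laws, whereas Theorem \ref{thm:main} relates the paths of the process to the hulls.
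\end{remark}

Our last result is a Wiener--It\^o decomposition. Let $(F_t)$ be a deterministic chain, normalized to have finite variation. Its \emph{driving measure} $\tau$ on $[0,\infty)\times\R$ is defined by
\begin{equation}\label{eq:tau}
\Im A(z,\dd t)=\int_\R\frac{\Im z}{|y-z|^2}\,\tau(\dd t,\dd y).
\end{equation}
The \emph{monotone Fock space} over $\tau$ is
\[
\Gamma(\tau)=\C\oplus\bigoplus_{n\ge1}L^2\big(\{(t_j,y_j)_{j\le n}:t_1<\dots<t_n\},\tau^{\otimes n}\big).
\]

\begin{theorem}\label{thm:chaos}
Let $M$ be the Markov process of $(F_t)$. Iterated stochastic integrals define a unitary operator from $\Gamma(\tau)$ onto the space of all square-integrable functionals of $M$.
\end{theorem}

\begin{remark}
For Az\'ema's martingale, where $\tau=\dd t\otimes\delta_0$, this is \'Emery's theorem \cite{Em}. The results of Attal and Belton \cite{AB} cover a moving point mass with locally bounded position. Theorem \ref{thm:chaos} applies to all chains, and hence to Biane's Markov processes of free L\'evy processes \cite{Bi}, \cite[Section 4.7]{FHS}.
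\end{remark}

\section{Organization of the paper}

\begin{itemize}
\item Chapter \ref{ch:prel}: We collect facts about chains and conditioned Brownian motion.
\item Chapter \ref{ch:semi}: We construct the characteristic chain, prove (1) $\Leftrightarrow$ (2) in Theorem \ref{thm:main}, and approximate the chain in discrete time.
\item Chapter \ref{ch:embed}: We prove Theorem \ref{thm:det} and (1) $\Rightarrow$ (3).
\item Chapter \ref{ch:converse}: We prove (3) $\Rightarrow$ (1).
\item Chapter \ref{ch:classes}: We prove Theorems \ref{thm:dictionary} and \ref{thm:chaos} and give examples.
\end{itemize}

\chapter{Preliminaries}\label{ch:prel}

\section{Pick functions and the Loewner equation}

A \emph{Pick function} is a holomorphic map $\alpha\colon\Ha\to\Ha\cup\R$. If $F$ is an $F$-transform, then $F-{\rm id}$ is a Pick function. For every compact $L\subset\Ha$ there is a constant $C_L$ such that all Pick functions satisfy
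\begin{equation}\label{eq:pick}
\sup_L(|\alpha|+|\alpha'|)\le C_L\inf_L|\alpha| .
\end{equation}
Indeed, the Nevanlinna representation bounds $|\alpha|+|\alpha'|$ on compact sets by a multiple of $|\alpha(i)|$. We apply this to $z\mapsto\alpha(\Re w+z\Im w)$ for $w\in L$.

The next statement is \cite[Proposition 3.12 and Remark 3.11]{FHS} after a change of time.

\begin{proposition}\label{prop:loewner}
Let $\Lambda$ be a homeomorphism of $[0,\infty)$. Let $a_t$ be Pick functions, measurable in $t$, such that $a_t(iy)/y\to0$ as $y\to\infty$ and $t\mapsto a_t(i)$ is locally bounded. Then
\begin{equation}\label{eq:backward}
F_{st}(z)=z+\int_s^ta_u(F_{ut}(z))\,\dd\Lambda_u
\end{equation}
has a unique solution, and this solution is a chain.
\end{proposition}

Since $g_s=F_{st}\circ g_t$ on $D_t$, this chain satisfies
\begin{equation}\label{eq:forward}
g_t(z)=z-\int_0^ta_u(g_u(z))\,\dd\Lambda_u,\qquad t<T_z,
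\end{equation}
and so it has finite variation.

For any chain we put $y_t(z)=\Im g_t(z)$ for $z\in D_t$, and $y_t(z)=0$ for $z\in\Ha\setminus D_t$.

\begin{lemma}\label{lem:height}
The function $y_t(z)$ is jointly continuous and non-increasing in $t$. For each $t$ it tends to $\infty$ as $z\to\infty$ with $|\Re z|\le1$.
\end{lemma}
\begin{proof}
Monotonicity follows from $g_s=F_{st}\circ g_t$. Let $(t_n,z_n)\to(t,z)$. If $z\in D_t$, Hurwitz's theorem gives $g_{t_n}(z_n)\to g_t(z)$. Suppose that $z\notin D_t$ and that $w_n=g_{t_n}(z_n)$ satisfies $\Im w_n\ge\varepsilon>0$ along a subsequence. A finite limit point $w$ would give $z=F_t(w)$, so $|w_n|\to\infty$. The measures with $F$-transforms $F_{t_n}$ are tight, so $1/z_n=1/F_{t_n}(w_n)\to0$, which is absurd.

The last claim holds because $D_t$ contains truncated cones and $g_t(z)/z\to1$ non-tangentially \cite[Section 5]{BV}.
\end{proof}

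In particular, the times $\inf\{t:y_t(z)\le\varepsilon\}$ increase to $T_z$ as $\varepsilon\downarrow0$, and $N(z)$ is bounded up to each of them. Statement (2) of Theorem \ref{thm:main} means that $N(z)$ is a martingale when stopped at these times.

\begin{lemma}\label{lem:normalize}
For every adapted chain $F$ there is a continuous adapted real process $r$ with $r_0=0$ such that $\tilde F_t=F_t(\cdot+r_t)$ is a chain of finite variation. If $F$ is deterministic, so is $r$.
\end{lemma}
\begin{proof}
Put $z_j=i(j+1)$, $\theta_0=0$ and $\theta_j=\theta_{j-1}\vee\inf\{t:y_t(z_j)\le1\}$. Then $\theta_j\uparrow\infty$. On $[\theta_{j-1},\theta_j]$, let $r_t$ have the increments of $\Re g_t(z_j)$. We have $\tilde g_t=g_t-r_t$ and $\tilde F_{st}=F_{st}(\cdot+r_t)-r_s$. For $s<t<T_z$ in this interval, the Pick function $\alpha=\tilde F_{st}-{\rm id}$ satisfies
\[
\alpha(\tilde g_t(z))=\tilde g_s(z)-\tilde g_t(z),\qquad \alpha(\tilde g_t(z_j))=i\,(y_s(z_j)-y_t(z_j)).
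\]
By \eqref{eq:pick}, the increments of $\tilde g(z)$ are locally bounded by a multiple of those of a monotone function.
\end{proof}

Replacing $(F,X)$ by $(\tilde F,X-r)$ affects neither (2) nor (3). Hence Theorem \ref{thm:main} describes the explorations by all adapted chains.

\section{Conditioned Brownian motion}\label{sec:BM}

Let $\cW$ be the Polish space of continuous paths $[0,\infty)\to\Ha\cup\R$. We write $\dd^2z$ for area, and
\[
p(z,x)=\frac{\Im z}{\pi|z-x|^2},\qquad G(z,v)=\frac1\pi\log\Big|\frac{z-\bar v}{z-v}\Big|
\]
for the Poisson kernel and the Green function. We use the following standard facts, see \cite[Chapters 2.X and 3.III]{Do} and \cite[Chapter 5]{La}.

\begin{enumerate}[\rm(B1)]
\item The laws $Q_z$, $z\in\Ha\cup\R$, form a strong Markov family which is weakly continuous in $z$ and obeys Blumenthal's $0$--$1$ law. The path lies in $\Ha$ at positive times, and its imaginary part tends to $\infty$.
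\item The expected occupation measure of $Q_x$, $x\in\R$, is $2p(z,x)\Im z\,\dd^2z$.
\item For a positive harmonic function $H$, the \emph{$H$-process} is Brownian motion with drift $\nabla\log H$. The $p(\cdot,x)$-process from $v\in\Ha$ ends at $x$ after a finite time. Let $Q_x^v$ be the law of its time reversal. If $H=\int p(\cdot,y)k(\dd y)$, then the time reversal of the $H$-process from $v$ has law $\int Q_y^v\,k^v(\dd y)$, where $k^v(\dd y)=p(v,y)k(\dd y)/H(v)$.
\item Let $|x|<r<|v|$. For paths stopped when they leave $\{|z|<r\}$, the density of $Q_x^v$ with respect to $Q_x$ is $G(z,v)/(2p(v,x)\Im z)$, where $z$ is the exit point.
\end{enumerate}

The density in (B4) is positive, and it tends to $1$ uniformly as $|v|\to\infty$. We let $Q_x^x$ be the law of the path of duration zero, and denote concatenation by $\oplus$.

\begin{remark}\label{rem:last}
Let $F$ be univalent, and let $e$ start on $\R$ and lie in $\Ha$ afterwards. If $B_{\sigma+\cdot}=F[e]$, then $\sigma=\sup\{u:B_u\notin F(\Ha)\}$ and $e=F^{-1}[B_{\sigma+\cdot}]$. Indeed, $B_u\in F(\Ha)$ for $u>\sigma$, while $B_\sigma\in F(\Ha)$ would imply $e_0\in\Ha$.
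\end{remark}

\chapter{From Semimartingales to Loewner Chains}\label{ch:semi}

\section{The characteristic chain}\label{sec:char}

Let $X$ be a quasi-left-continuous semimartingale with $X_0=0$, continuous martingale part $X^c$ and jump measure $J$. By \cite[Proposition II.2.9]{JS}, we may assume that
\[
\Lambda_t=t+{\rm Var}(b)_t+c_t+\int(h^2\wedge1)\,\nu([0,t],\dd h)
\]
is continuous. The characteristics have predictable densities with respect to $\Lambda$, with $|b'_t|+c'_t+\int(h^2\wedge1)\nu'_t(\dd h)\le1$. Inserting them into \eqref{eq:field} gives $A(z,\dd t)=a_t(z)\,\dd\Lambda_t$.

Each $a_t$ is a Pick function. For $|h|>1$ and $x=X_{t-}$, the integrand in \eqref{eq:field} equals $h(z-x)/(x+h-z)$, and its modulus is at most $|z-x|(1+|z-x|/\Im z)$. Hence $a_t(iy)/y\to0$ by dominated convergence, and $a_t(z)$ is bounded when $z$ and $X_{t-}$ stay in compact sets. Proposition \ref{prop:loewner} now defines the characteristic chain. It is adapted because $F_t$ depends measurably on $(a_s,\Lambda_s)_{s\le t}$.

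\begin{lemma}\label{lem:ito}
Let $\zeta$ be a continuous adapted $\Ha$-valued process of finite variation with $\zeta_0$ non-random, and let $N=1/(\zeta-X)$. Then
\begin{align*}
\dd N_t={}&-N_{t-}^2\big(\dd\zeta_t+a_t(\zeta_t)\,\dd\Lambda_t\big)\\
&+N_{t-}^2\,\dd X^c_t+\int_\R\frac{N_{t-}\,h}{\zeta_t-X_{t-}-h}\,(J-\nu)(\dd t,\dd h),
\end{align*}
and the second line is a local martingale.
\end{lemma}
\begin{proof}
The function $f(x)=1/(w-x)$ satisfies $f'=f^2$, $f''=2f^3$ and
\[
f(x+h)-f(x)-h\one_{|h|\le1}f'(x)=-f(x)^2\Big(\frac{h^2}{x+h-w}-h\one_{|h|>1}\Big).
\]
Apply It\^o's formula and compensate the jumps, which is possible since $N$ is locally bounded.
\end{proof}

Take $\zeta=g(z)$, stopped when $y_t(z)$ reaches $\varepsilon$. Up to that time the first line vanishes by \eqref{eq:forward}. This proves (1) $\Rightarrow$ (2) in Theorem \ref{thm:main}.

\section{The martingale property determines the chain}

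Let $X$ and $F$ be as in Theorem \ref{thm:main}. For an integer $R\ge2$ put
\begin{equation}\label{eq:SR}
L_R=\{|\Re z|<1,\ \Im z>R\},\qquad S_R=R\wedge\inf\Big\{t:\inf_{L_R}y_t\le1\Big\}.
\end{equation}
By Lemma \ref{lem:height}, the function $t\mapsto\inf_{L_R}y_t$ is continuous. So $y_{S_R}\ge1$ on $L_R$, and the stopping times $S_R$ increase to $\infty$. Statement (2) implies
\begin{itemize}
\item[(2$'$)] For all $R$ and all $z\in L_R$, the bounded process $N_{t\wedge S_R}(z)$ is a martingale.
\end{itemize}

\begin{proposition}\label{prop:unique}
Statement {\rm(2$'$)} implies {\rm(1)}.
\end{proposition}
\begin{proof}
Fix $z\in L_R$. On $[0,S_R]$ we have $X=g(z)-1/N(z)$, and neither $N(z)$ nor its left limits vanish. Hence $X$ is a semimartingale.

Let $T$ be a predictable time. On the event $\{T\le S_R\}\in\cF_{T-}$, the point $w=g_T(z)$ is $\cF_{T-}$-measurable and
\[
\E\Big[\frac1{w-X_T}\,\Big|\,\cF_{T-}\Big]=\frac1{w-X_{T-}} .
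\]
The points $1/(w-x)$, $x\in\R$, lie on a circle. By strict convexity of the disk, $X_T=X_{T-}$ on this event. So $X$ is quasi-left-continuous.

Let $\hat F$ be the characteristic chain of $X$. A continuous local martingale of finite variation is constant. By Lemma \ref{lem:ito}, $g(z)$ therefore solves \eqref{eq:forward} on $[0,S_R]$. Uniqueness in \eqref{eq:backward} gives $\hat F_t(g_t(z))=z=F_t(g_t(z))$ for $t\le S_R$. Almost surely this holds for a dense set of $z\in L_R$, and so $\hat F=F$.
\end{proof}

\section{Approximation in discrete time}

Let $(Y_k)$ be any real process adapted to a filtration $(\cH_k)$, with $Y_0=0$. We define its \emph{one-step maps} by the analogue of \eqref{eq:markov}:
\begin{equation}\label{eq:onestep}
\E\Big[\frac1{z-Y_k}\,\Big|\,\cH_{k-1}\Big]=\frac1{\Phi_k(z)-Y_{k-1}} .
\end{equation}
Using a regular conditional law, $\Phi_k$ is an $\cH_{k-1}$-measurable $F$-transform. It need not be univalent.

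The next proposition combines the classical discrete approximation of compensators with an approximation of chains by compositions, in the spirit of Bauer \cite{Ba}.

\begin{proposition}\label{prop:approx}
Assume {\rm(1)}. There are dyadic grids $(t^n_k)_k$ with mesh tending to $0$, and processes $(Y_k^n)_k$ adapted to $(\cF_{t^n_k})_k$, with the following property. For every dyadic $t$, and with $k$ defined by $t=t_k^n$, we have in probability
\[
Y^n_k\to X_t,\qquad \Phi^n_1\circ\dots\circ\Phi^n_k\to F_t\ \text{ locally uniformly}.
\]
\end{proposition}
\begin{proof}
Let $\theta=\inf\{t:|X_t|\vee\Lambda_t\ge R\}$. The process stopped at $\theta$ has the field $a_t\one_{t\le\theta}$ and the chain $F_{t\wedge\theta}$. Since $\theta\uparrow\infty$ as $R\to\infty$, a diagonal argument shows that it is enough to treat this process. So we set $a_t=0$ for $t>\theta$ and put $t_k=k2^{-n}$ and $Y_k=X_{t_k\wedge\theta}$, dropping $n$ from the notation. Now $|a_t(z)|$ has a deterministic bound for each $z$.

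Step 1. We show that the Pick functions $\alpha_k=\Phi_k-{\rm id}$ approximate the field. Put $\lambda_k=\Lambda_{t_k\wedge\theta}-\Lambda_{t_{k-1}\wedge\theta}$ and
\[
V_k=\int_{t_{k-1}}^{t_k}\Big(\frac{z-Y_{k-1}}{z-X_s}\Big)^2a_s(z)\,\dd\Lambda_s .
\]
Denote conditional expectation given $\cF_{t_{k-1}}$ by a bar. Lemma \ref{lem:ito} with $\zeta\equiv z$ shows that the left side of \eqref{eq:onestep} equals $(z-Y_{k-1})^{-1}-\bar V_k(z-Y_{k-1})^{-2}$. Hence
\begin{equation}\label{eq:alpha}
\alpha_k(z)=\frac{\bar V_k}{1-\bar V_k/(z-Y_{k-1})},
\end{equation}
and $|\alpha_k(z)-\bar V_k|\le2|\bar V_k|^2/\Im z$ whenever $|\bar V_k|\le\frac12\Im z$.

We have $|V_k|\le C\lambda_k$ with $C=C(z,R)$. Since $\Lambda$ is continuous and $\sum\lambda_k\le R$, we also have $\E\sum\lambda_k^2\to0$. Therefore $\E\sum|\bar V_k|^2\to0$. By Doob's inequality, the partial sums of $V_k-\bar V_k$ and of $\lambda_k-\bar\lambda_k$ tend to $0$ uniformly, in probability. By dominated convergence, $\sum_{t_k\le t}V_k\to\int_0^ta_s(z)\,\dd\Lambda_s$ uniformly in $t$. Together with \eqref{eq:alpha}, this shows that along a subsequence, almost surely,
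\begin{equation}\label{eq:fields}
\sup_t\Big|\sum_{t_k\le t}\alpha_k(z)-\int_0^ta_s(z)\,\dd\Lambda_s\Big|\to0,\qquad \limsup_n\sum_k|\alpha_k(i)|<\infty
\end{equation}
for all $z$ with rational coordinates. By \eqref{eq:pick} the same holds for all $z\in\Ha$.

Step 2. Fix an outcome satisfying \eqref{eq:fields}, a dyadic $t=t_m$ and $z\in\Ha$. Put $\zeta_s=F_{st}(z)$, $w_m=z$ and $w_{k-1}=w_k+\alpha_k(w_k)$. Let $L\subset\Ha$ be a compact rectangle whose interior contains $i$ and the curve $\zeta$. Approximating $\zeta$ uniformly by step functions, we see from \eqref{eq:pick} and \eqref{eq:fields} that
\[
\varepsilon_n=\max_{k\le m}\Big|\sum_{k<j\le m}\alpha_j(\zeta_{t_j})-\int_{t_k}^ta_s(\zeta_s)\,\dd\Lambda_s\Big|\to0 .
\]
As long as $w_j\in L$ for all $j>k$, equation \eqref{eq:backward} gives
\[
|w_k-\zeta_{t_k}|\le\varepsilon_n+C_L\sum_{k<j\le m}|\alpha_j(i)|\,|w_j-\zeta_{t_j}| .
\]
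By Gronwall's inequality this is at most $\varepsilon_n\exp(C_L\sum_j|\alpha_j(i)|)$, which tends to $0$. For large $n$ it follows that $w_k\in L$, so the estimate continues down to $k=0$. Thus $\Phi_1\circ\dots\circ\Phi_m(z)=w_0\to F_t(z)$. By Vitali's theorem the convergence is locally uniform.
\end{proof}

\chapter{From Loewner Chains to Brownian Excursions}\label{ch:embed}

\section{Monotone convolution and excursions}

Let $F=F_\mu$ be an arbitrary $F$-transform, $x\in\R$ and $k=\delta_x\rhd\mu$. Since $F_k=F-x$, we have
\begin{equation}\label{eq:clark}
H(z):=p(F(z),x)=\int_\R p(z,y)\,k(\dd y).
\end{equation}
In function theory, $k$ is known as an Aleksandrov--Clark measure of $F$.

\begin{lemma}\label{lem:key}
For $k$-almost every $y$, the path $F[e]$ is defined for $Q_y$-almost every $e$ and starts from a non-random point $F(y)\in\Ha\cup\{x\}$. Let $Y$ have law $k$. Given $Y$, let $\beta$ and $E$ be independent with laws $Q_x^{F(Y)}$ and $Q_Y$. Then $\beta\oplus F[E]$ has law $Q_x$.
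\end{lemma}
\begin{proof}
Step 1. We first replace the target $\infty$ by a point $v\in\Ha$. Let $W$ be the $H$-process from $v$, driven by a planar Brownian motion $W^0$. In complex notation, $\nabla\log H=\overline{F'}\cdot(\nabla\log p(\cdot,x))\circ F$. It\^o's formula gives
\[
\dd F(W_u)=F'(W_u)\,\dd W^0_u+|F'(W_u)|^2\,(\nabla\log p(\cdot,x))(F(W_u))\,\dd u .
\]
So, up to its lifetime, $F[W]$ solves the equation of the $p(\cdot,x)$-process from $F(v)$. The coefficients of this equation are locally Lipschitz in $\Ha$. Continue the driving Brownian motion of $F[W]$ by an independent one. By pathwise uniqueness, $F[W]$ is then an initial part of a $p(\cdot,x)$-process from $F(v)$. In particular it has finite lifetime and an endpoint $w\in\Ha\cup\{x\}$. Given $W$, the remaining part is a $p(\cdot,x)$-process from $w$.

Now reverse time and use (B3). We obtain the following statement:
\begin{itemize}
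\item[($*$)] Let $Y$ have law $k^v$, and let $E$ have law $Q_Y^v$ given $Y$. Then $F[E]$ is defined and starts from a point $w\in\Ha\cup\{x\}$. If $\beta$ has law $Q_x^w$ given $E$, then $\beta\oplus F[E]$ has law $Q_x^{F(v)}$.
\end{itemize}

Step 2. Whether $F[e]$ is defined, and where it starts, depends only on the germ of $e$ at time $0$. By (B4), the laws $Q_y^v$ and $Q_y$ are equivalent on germs when $|y|<|v|$. The measures $k^v$ and $k$ are also equivalent. Since $v$ is arbitrary, the first claim follows from ($*$) and Blumenthal's law, and $w=F(Y)$ in ($*$) whenever $|Y|<|v|$.

Step 3. Let $v=iR$ and $R\to\infty$. Both $\pi R\,p(v,y)$ and $\pi R\,H(v)$ tend to $1$. By Scheff\'e's lemma, $k^v\to k$ in total variation.

Fix $r>|x|$. Under $Q_y$, the path reaches height $r$ before it leaves $\{|z|<r'\}$ with probability tending to $1$ as $r'\to\infty$. By (B4), the law in ($*$) of the triple
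\[
(Y,\ \beta,\ E\text{ stopped at height }r)
\]
therefore converges in total variation to the law of the same triple in the statement of the lemma. Since $\Im F\ge\Im$, this triple determines $\beta\oplus F[E]$ up to its exit from $\{|z|<r\}$. Since $F(v)\to\infty$, (B4) also gives $Q_x^{F(v)}\to Q_x$ for paths stopped at this exit. As $r$ is arbitrary, the lemma follows.
\end{proof}

As an almost sure limit, $F(y)$ can be chosen jointly measurable in $(F,y)$.

\section{Discrete time and deterministic chains}

Let $\cH$ be a $\sigma$-field, and let the $F$-transform $F$ and the real variable $Y$ be $\cH$-measurable. We say that a path $B$ of law $Q_0$ \emph{splits at} $(\cH,F,Y)$ if there are a random time $\sigma$ and a random path $E$ such that
\begin{enumerate}[\rm(i)]
\item $B_{\sigma+\cdot}=F[E]$,
\item the conditional law of $E$ given $\cH$, $\sigma$ and $B_{\cdot\wedge\sigma}$ is $Q_Y$.
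\end{enumerate}

\begin{proposition}\label{prop:discrete}
Let $(Y_k)_{k\le m}$ be adapted to $(\cH_k)$, with $Y_0=0$ and one-step maps $\Phi_k$. An extension of the probability space carries a path $B$ which splits at $(\cH_k,\Phi_1\circ\dots\circ\Phi_k,Y_k)$ for every $k\le m$.
\end{proposition}
\begin{proof}
Conditionally on the original space, take independent paths $\beta_1,\dots,\beta_m,E^m$, where $\beta_k$ has law $Q_{Y_{k-1}}^{\Phi_k(Y_k)}$ and $E^m$ has law $Q_{Y_m}$. Define
\[
E^{k-1}=\beta_k\oplus\Phi_k[E^k],\qquad B=E^0 .
\]
Let $\mathcal G_k$ be generated by $\cH_k$ and $\beta_1,\dots,\beta_k$. We claim that $E^k$ has law $Q_{Y_k}$ given $\mathcal G_k$. This is clear for $k=m$.

The paths $\beta_1,\dots,\beta_{k-1}$ are independent of $\cH_m$ given $\cH_{k-1}$. So \eqref{eq:onestep} remains true with $\mathcal G_{k-1}$ in place of $\cH_{k-1}$. If the claim holds for $k$, then Lemma \ref{lem:key} applies conditionally on $\mathcal G_{k-1}$, with $F=\Phi_k$ and $x=Y_{k-1}$. It gives the claim for $k-1$.

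Finally, $B$ is the concatenation of a $\mathcal G_k$-measurable path with $(\Phi_1\circ\dots\circ\Phi_k)[E^k]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
The statements about a single map follow from Lemma \ref{lem:key} with $x=0$ and Remark \ref{rem:last}. Let $M$ be the Markov process of a chain, and let $0=t_0<\dots<t_m$. By \eqref{eq:markov}, the one-step maps of $Y_k=M_{t_k}$ are $F_{t_{k-1}t_k}$. Proposition \ref{prop:discrete} and Remark \ref{rem:last} give an excursion for which $\xi_{F_{t_k}}=M_{t_k}$ for all $k$. So $(\xi_{F_t})$ and $M$ have the same finite-dimensional distributions.
\end{proof}

\section{Passage to continuous time}

A sequence of random elements $U_n$ of a Polish space, defined on extensions of $\Omega$, converges \emph{stably} to $U$ if $\E[\one_\Gamma\varphi(U_n)]\to\E[\one_\Gamma\varphi(U)]$ for all $\Gamma\in\cF$ and all bounded continuous $\varphi$. Every tight sequence has a subsequence which converges stably to a limit defined on an extension of $\Omega$. The convergence holds jointly with any variables on $\Omega$ which converge in probability, and it is preserved by almost surely continuous maps. See \cite[Chapter 3]{HL}.

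\begin{lemma}\label{lem:closed}
For $j$ in a countable set, let $(F_j,Y_j)$ be $\cH_j$-measurable, and let $(F_j^n,Y_j^n)\to(F_j,Y_j)$ in probability on $\Omega$. Let $B^n$ be paths on extensions of $\Omega$. Assume that, for each $j$ and all large $n$, the path $B^n$ splits at $(\cH_j^n,F^n_j,Y_j^n)$, where $\cH_j\subset\cH^n_j\subset\cF$. Then a subsequence of $B^n$ converges stably to a path which splits at $(\cH_j,F_j,Y_j)$ for every $j$.
\end{lemma}
\begin{proof}
The splitting times need not converge to the splitting time of the limit, so we track a later time. Dropping $j$ from the notation, put
\[
s^n(u)=\sigma^n+\int_0^u|(F^n)'(E^n_s)|^2\,\dd s,\qquad\text{so that}\qquad B^n_{s^n(u)}=F^n(E^n_u),\quad u>0.
\]
The paths $B^n$ and $E^n-Y^n$ have law $Q_0$, so $B^n$ and $E^n$ are tight. The variables $s^n(1)$ are tight as well, because
\[
\PP(s^n(1)>T)\le\PP(\Im F^n(E^n_1)>r)+Q_0(\Im e_u\le r\text{ for some }u>T).
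\]
Pass to a subsequence along which $(B^n,s^n(1),E^n)$ converges stably to $(B,s(1),E)$, jointly for all $j$. Then $B$ and $E-Y$ have law $Q_0$.

For $u>0$ put $s(u)=s(1)+\int_1^u|F'(E_s)|^2\,\dd s$. This is an almost surely continuous function of $(F,s(1),E)$, because $E$ lies in $\Ha$ at positive times. Hence the relations $s(u)\ge0$ and $B_{s(u)}=F(E_u)$ pass to the limit. Since $\Im F(E_u)\to\infty$, we have $s(u)\to\infty$ as $u\to\infty$. Thus (i) holds with $\sigma=s(0+)$.

To prove (ii), fix $u>0$ and put $U^n=(s^n(u),B^n_{\cdot\wedge s^n(u)},E^n_{\cdot\wedge u})$. For $\Gamma\in\cH$ and bounded continuous $\varphi,\psi$, the Markov property of $E^n$ gives
\[
\E\big[\one_\Gamma\,\varphi(U^n)\,\psi(E^n_{u+\cdot})\big]=\E\big[\one_\Gamma\,\varphi(U^n)\,Q_{E^n_u}(\psi)\big].
\]
By (B1), the same identity holds for the limits $U$ and $E$. Since $\sigma=s(u)-\int_0^u|F'(E_s)|^2\dd s$, the pair $(\sigma,B_{\cdot\wedge\sigma})$ is a function of $F$ and $U$. So if $\Xi$ is bounded and measurable with respect to $\cH$, $\sigma$ and $B_{\cdot\wedge\sigma}$, then
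\[
\E[\Xi\,\psi(E_{u+\cdot})]=\E[\Xi\,Q_{E_u}(\psi)].
\]
Letting $u\downarrow0$ gives $\E[\Xi\,\psi(E)]=\E[\Xi\,Q_Y(\psi)]$.
\end{proof}

\begin{proposition}\label{prop:embed}
Statement {\rm(1)} of Theorem \ref{thm:main} implies {\rm(3)}, in the stronger form stated at the end of that theorem.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:discrete} to the $n$th process of Proposition \ref{prop:approx} on the time interval $[0,n]$. Lemma \ref{lem:closed} yields a path $B$ which splits at $(\cF_t,F_t,X_t)$ for all dyadic $t$.

For an arbitrary $t$, take dyadic $t_n\downarrow t$. Then $(F_{t_n},X_{t_n})\to(F_t,X_t)$. Apply Lemma \ref{lem:closed} on the space which carries $B$, with $B^n=B$, $\cH^n=\cF_{t_n}$ and $\cH=\cF_t$. It shows that the same path $B$ splits at $(\cF_t,F_t,X_t)$. Since $F_t$ is univalent, Remark \ref{rem:last} identifies $\sigma$ and $E$ with $\sigma_t$ and $E^t$. These are functions of $B$ and $F_t$, so no further extension is needed.
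\end{proof}

\chapter{From Brownian Excursions to Semimartingales}\label{ch:converse}

\section{An occupation formula}

We use the $\sigma$-finite measure
\[
\kappa=\int_\Ha 2\Im z\;Q_z\,\dd^2z
\]
on $\cW$, and write $w\subset D$ if the whole path $w$ lies in $D$. The next lemma is a form of the restriction property of the excursion, cf.\ Vir\'ag \cite{Vi}. We need it for arbitrary hulls.

\begin{lemma}\label{lem:occupation}
Let $F=F_\mu$ be univalent, with range $D$ and inverse $g$. Let $E$ have law $Q_x$, where $x\in\R$. Every non-negative measurable function $\Psi$ of a path satisfies
\[
\E\int_0^\infty\Psi(F[E_{u+\cdot}])\,|F'(E_u)|^2\,\dd u=\int_{w\subset D}p(g(w_0),x)\,\Psi(w)\,\kappa(\dd w).
\]
Moreover, $Q_z(w\subset D)>0$ for almost every $z\in D$. Also, $\kappa$-almost every $w$ eventually stays in $D$ and satisfies $\Im g(w_u)\to\infty$.
\end{lemma}
\begin{proof}
Let $\kappa_F$ be the integral over $z\in D$ of the law of $F[e]$ under $Q_{g(z)}$, with weight $2\Im g(z)\,\dd^2z$. By the Markov property, (B2) and a change of variables, the left side equals $\int p(g(w_0),x)\Psi\,\dd\kappa_F$.

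Integrate this equality in $x$ against $\mu$, and use \eqref{eq:clark} and Theorem \ref{thm:det}. With $B$ of law $Q_0$, we obtain
\[
\int p(w_0,0)\Psi\,\dd\kappa_F=\E\int_{\sigma_F}^\infty\Psi(B_{u+\cdot})\,\dd u=\int_{w\subset D}p(w_0,0)\Psi\,\dd\kappa .
\]
The second equality uses the Markov property and (B2) again. Thus $\kappa_F=\one_{w\subset D}\,\kappa$, which proves the formula.

Comparing starting points gives $Q_z(w\subset D)=\Im g(z)/\Im z$ for almost every $z\in D$. The last claim holds for $B$ by Theorem \ref{thm:det}. It is invariant under time shifts, so it holds $\kappa$-almost everywhere.
\end{proof}

\section{The martingale property of an exploration}

\begin{proposition}\label{prop:converse}
Statement {\rm(3)} of Theorem \ref{thm:main} implies {\rm(2$'$)}.
\end{proposition}
\begin{proof}
Write $L=L_R$ and $S=S_R$ as in \eqref{eq:SR}, and fix a closed disk $\Delta\subset L$. For $z\in D_t$ put
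\[
\Pi_t(z)=p(g_t(z),X_t)=-\tfrac1\pi\Im N_t(z).
\]

Step 1. On $\Omega\times\cW$ we compare the measures $\PP\otimes\kappa$ and
\[
\mathbb M(\Gamma)=\E\int_0^\infty\one_\Gamma(\omega,B_{u+\cdot})\,\dd u .
\]
Let $\hat\cF_t$ be the product of $\cF_t$ with the whole Borel $\sigma$-field of $\cW$. Apply Lemma \ref{lem:occupation} to $E^t$ conditionally on $\cF_t$. This gives
\begin{equation}\label{eq:density}
\mathbb M(\Gamma)=\int_\Gamma\Pi_t(w_0)\,\dd(\PP\otimes\kappa)\qquad\text{for }\Gamma\in\hat\cF_t,\ \Gamma\subset\{w\subset D_t\}.
\end{equation}

Call $(\omega,w)$ \emph{good} if $w\subset\Ha$ and $y_n(w_u)\to\infty$ as $u\to\infty$ for every $n\in\N$. Almost every pair is good, for $\mathbb M$ by (3) and for $\PP\otimes\kappa$ by Lemma \ref{lem:occupation}. Put $\ell_t(w)=\inf_uy_t(w_u)$. For a good pair, Lemma \ref{lem:height} shows that $\ell_t(w)$ is continuous in $t$, and that $\ell_t(w)>0$ if and only if $w\subset D_t$. Define
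\[
U_m(w)=S\wedge\inf\{t:\ell_t(w)\le1/m\}.
\]
This is a stopping time of $(\hat\cF_{t+})$.

Step 2. Restrict both measures to $\{w_0\in\Delta\}$, where they are finite. Let $\eta\le U_m$ be a stopping time of $(\hat\cF_{t+})$. Put $\eta_n=2^{-n}(\lfloor2^n\eta\rfloor+1)$ and
\[
\Gamma_n=\{\ell_{\eta_n}(w)>0,\ y_{\eta_n}(w_0)>\tfrac12\}.
\]
Summing \eqref{eq:density} over the values of $\eta_n$ gives
\[
\mathbb M(\Gamma_n)=\int_{\Gamma_n}\Pi_{\eta_n}(w_0)\,\dd(\PP\otimes\kappa).
\]
Every good pair has $\ell_\eta(w)>0$ and $y_\eta(w_0)\ge1$, so it lies in $\Gamma_n$ for large $n$. The integrand is bounded on $\Gamma_n$, and $\Pi$ is right-continuous. In the limit, $\int\Pi_\eta(w_0)\,\dd(\PP\otimes\kappa)$ equals $\mathbb M(w_0\in\Delta)$, which does not depend on $\eta$. Hence $\Pi_{t\wedge U_m(w)}(w_0)$ is a bounded martingale under $\PP\otimes\kappa$.

Step 3. We remove the dependence on $w$. Independently of $\omega$, choose $z\in\Delta$ with density proportional to $\Im z$. Given $z$, take independent paths $w^1,w^2,\dots$ of law $Q_z$. Add all of them to the filtration at time $0$.

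By Step 2, the process $\Pi(z)$ is a martingale when stopped at any one of the times $U_m(w^j)$. The identity
\[
\Pi_{t\wedge(\eta\vee\eta')}=\Pi_{t\wedge\eta}+\Pi_{t\wedge\eta'}-\Pi_{t\wedge\eta\wedge\eta'}
\]
shows that it is also a martingale when stopped at $\max_{j\le m}U_m(w^j)$.

Almost surely this time equals $S$ for all large $m$. Indeed, $z\in D_q$ for some rational $q>S$. By Lemma \ref{lem:occupation} and Fubini's theorem, $Q_z(w\subset D_q)>0$ almost surely. So some $w^j$ lies in $D_q$, and then $\ell_q(w^j)>0$. By bounded convergence, $\Pi_{t\wedge S}(z)$ is a martingale.

Step 4. For $s<t$ and $\Gamma\in\cF_s$, the function
\[
z\mapsto\E\big[\one_\Gamma\,(N_{t\wedge S}(z)-N_{s\wedge S}(z))\big]
\]
is holomorphic on $L$. By Step 3 its imaginary part vanishes almost everywhere on $\Delta$, so it is constant. Up to time $S$ we have $|N(iy)|\le1/y_S(iy)\le1$, and $y_S(iy)\to\infty$ as $y\to\infty$. Hence the constant is $0$.
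\end{proof}

\section{Summary of the correspondences}

Lemma \ref{lem:ito} gives (1) $\Rightarrow$ (2), and Proposition \ref{prop:embed} gives (1) $\Rightarrow$ (3). Statement (2) implies (2$'$) by stopping, and (3) implies (2$'$) by Proposition \ref{prop:converse}. Proposition \ref{prop:unique} gives (2$'$) $\Rightarrow$ (1). This proves Theorem \ref{thm:main}.

\chapter{L\'evy Processes and Monotone Increment Processes}\label{ch:classes}

\section{Vector fields at rest and in motion}\label{sec:examples}

A chain determines its field. Indeed, by \eqref{eq:backward} and \eqref{eq:pick},
\begin{equation}\label{eq:recover}
A(z,[0,t])=\lim\sum_k\big(F_{t_{k-1}t_k}(z)-z\big)
\end{equation}
along partitions of $[0,t]$ with mesh tending to $0$.

\begin{proof}[Proof of Theorem \ref{thm:dictionary}]
(a) For a deterministic chain and $z=F_t(w)$, we have $g_s(z)=F_{st}(w)$ and $y_s(z)\ge\Im w$ for $s\le t$. So (2) is then equivalent to \eqref{eq:markov}. This proves the ``if'' part.

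Conversely, let $X$ satisfy \eqref{eq:markov} for a deterministic chain $\hat F$, and take $r$ from Lemma \ref{lem:normalize}. By Theorem \ref{thm:main}, $X-r$ is a semimartingale. So $r$ is a deterministic semimartingale and has finite variation. Then $\hat F$ has finite variation, and Theorem \ref{thm:main} gives $\hat F=F$.

(b) This follows from the proof of (a) and from \eqref{eq:recover}.

(c) By \eqref{eq:field},
\[
\int_0^ta_s(z+X_s)\,\dd\Lambda_s=-b_t-\frac{c_t}z+\int_\R\Big(\frac{h^2}{h-z}-h\one_{|h|>1}\Big)\nu([0,t],\dd h).
\]
The right side equals $a^{\gamma_t,\rho_t}(z)$, where
\[
\rho_t=c_t\delta_0+\frac{h^2}{1+h^2}\,\nu([0,t],\dd h),\qquad
\gamma_t=b_t+\int\Big(\frac h{1+h^2}-h\one_{|h|\le1}\Big)\nu([0,t],\dd h).
\]
By uniqueness of the Nevanlinna representation, the condition on $A$ means that $(\gamma_t,\rho_t)=(t\gamma,t\rho)$. This says that $X$ has the characteristics of the L\'evy process with pair $(\gamma,\rho)$. Now apply \cite[Corollary II.4.19]{JS}.

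(d) By \eqref{eq:field}, the measure in \eqref{eq:tau} is in general
\begin{equation}\label{eq:tau2}
\tau(\dd t,\dd y)=\delta_{X_{t-}}(\dd y)\,\dd c_t+\int_\R h^2\,\delta_{X_{t-}+h}(\dd y)\,\nu(\dd t,\dd h).
\end{equation}
For a locally square-integrable martingale, $\tau([0,t]\times\R)=\langle X\rangle_t$ and $\dd b_t=-\int h\one_{|h|>1}\nu(\dd t,\dd h)$. Hence $A(z,\dd t)=\int(x-z)^{-1}\tau(\dd t,\dd x)$. By \eqref{eq:backward} and dominated convergence,
\[
iy\,(F_t(iy)-iy)=\int_{[0,t]\times\R}\frac{iy}{x-F_{st}(iy)}\,\tau(\dd s,\dd x)\to-\langle X\rangle_t. \qedhere
\]
\end{proof}

\begin{example}
The field $a(z)=-1/z$ at rest gives $F_t(z)=\sqrt{z^2-2t}$, whose hull is a vertical slit. Its Markov process is Az\'ema's martingale. By Theorem \ref{thm:det} it equals $\pm(2t-|B_{\sigma_t}|^2)^{1/2}$, where the sign records the side on which $B$ leaves the slit.

The same field in motion belongs to Brownian motion $X$ and gives $\partial_tg_t=1/(g_t-X_t)$. After doubling the time, this is ${\rm SLE}_2$. Its maps $F_t$ extend continuously to $\R$ \cite{RS}, so $B_{\sigma_t}=F_t(X_t)$ is the tip of the curve. This is the loop-erasure property of \cite{Zh}. Thus Az\'ema's martingale and ${\rm SLE}_2$ come from the same vector field.
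\end{example}

\begin{example}
The field $a(z)=i$ looks the same in both frames. Here $F_t(z)=z+it$, and $X$ is the Cauchy process. It is the real part of $B$ at the last visit to height $t$.
\end{example}

\begin{example}
For the standard Poisson process, $a(z)=-1+1/(1-z)$. A slit grows from the boundary point with coordinate $X_t+1$, and the jumps of $X$ carry the exit point to its tip.
\end{example}

\begin{example}
A strictly $\alpha$-stable process has $a(z)=Cz^{1-\alpha}$ for a complex constant $C$. Its chain solves $\partial_tg_t=-C(g_t-X_t)^{1-\alpha}$. In the symmetric case we obtain a family of scale-invariant explorations of the Brownian excursion which joins flat growth ($\alpha=1$) to ${\rm SLE}_2$ ($\alpha=2$).
\end{example}

\section{Chaos expansion and monotone Fock space}

Let $F$ be a deterministic chain of finite variation and $M$ its Markov process, with the usual augmentation of its natural filtration. For $w\in\Ha$ and $T>0$, put
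\[
\zeta_t=F_{tT}(w),\qquad N_t=\frac1{\zeta_t-M_t},\qquad t\le T .
\]
By \eqref{eq:markov}, $N$ is a bounded martingale which is right-continuous in probability. So it has a c\`adl\`ag modification. Since $-\Im N$ is a non-negative martingale with positive terminal value, neither $N$ nor its left limits vanish. Hence $M$ has a c\`adl\`ag modification, which we use from now on.

By Theorem \ref{thm:main}, $M$ is a quasi-left-continuous semimartingale with characteristic chain $F$. By \eqref{eq:recover} and \eqref{eq:tau}, the measure \eqref{eq:tau2} is deterministic. For predictable $\varphi(t,y)$ with $\E\int|\varphi|^2\dd\tau<\infty$, define
\[
Z(\varphi)=\int\varphi(t,M_{t-})\,\dd M^c_t+\iint\varphi(t,M_{t-}+h)\,h\,(J-\nu)(\dd t,\dd h).
\]
By \eqref{eq:tau2}, $\E Z(\varphi)=0$ and $\E|Z(\varphi)|^2=\E\int|\varphi|^2\dd\tau$. Let $I_n(f)$ be the $n$-fold iterated integral of $f$ with respect to $Z$ over $t_1<\dots<t_n$. It is defined first for product functions and then by continuity. Since $\tau$ is deterministic, induction on $n$ shows that $\bigoplus_nI_n$ is an isometry on $\Gamma(\tau)$.

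\begin{proof}[Proof of Theorem \ref{thm:chaos}]
It remains to prove surjectivity. Following the usual method for chaos expansions, cf.\ \cite{Em}, we solve a linear equation by iteration.

Step 1. Put $f(t,y)=\one_{t\le T}/(\zeta_t-y)$. This function is deterministic. By \eqref{eq:tau} and \eqref{eq:backward},
\[
\|f\|_{L^2(\tau)}^2=-\int_0^T\frac{\dd\Im\zeta_t}{\Im\zeta_t}=\log\frac{\Im F_T(w)}{\Im w}<\infty .
\]
Lemma \ref{lem:ito} says that $N_t=N_s+Z(N_-f\one_{(s,t]})$ for $s\le t\le T$. After $m$ iterations, the remainder has squared norm at most $(\Im w)^{-2}\|f\|^{2m}/m!$. Therefore, in $L^2$,
\begin{equation}\label{eq:expansion}
\frac1{w-M_T}=\frac1{F_{sT}(w)-M_s}\sum_{n\ge0}I_n\big(f^{\otimes n}\one_{t_1>s}\big).
\end{equation}

Step 2. Let $\mathcal C_t$ be the closed span of the constants and the iterated integrals over $[0,t]$. It is closed under complex conjugation. We show by induction on $m$ that $\mathcal C_{s_m}$ contains every square-integrable function of $M_{s_0},\dots,M_{s_m}$, where $0=s_0<\dots<s_m$. The case $m=0$ is trivial.

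Put $s=s_{m-1}$ and $T=s_m$, and let $\Xi$ be a bounded function of $M_{s_0},\dots,M_{s_{m-1}}$. By the induction hypothesis, $\Xi'=\Xi/(F_{sT}(w)-M_s)$ belongs to $\mathcal C_s$.

Multiplication by $I_n(f^{\otimes n}\one_{t_1>s})$ is a multiple of an isometry on $L^2(\cF_s)$. It sends an iterated integral $I_j(\phi)$ over $[0,s]$ to $I_{j+n}(\phi\otimes f^{\otimes n}\one_{t_{j+1}>s})$, because an $\cF_s$-measurable factor can be moved inside integrals over $(s,T]$. So it maps $\mathcal C_s$ into $\mathcal C_T$. Applying this to $\Xi'$ and using \eqref{eq:expansion}, we get $\Xi/(w-M_T)\in\mathcal C_T$. By conjugation the same holds for $\Im w<0$.

The functions $1/(w-\cdot)$, $w\notin\R$, span a dense subspace of $C_0(\R)$. This completes the induction. Functions of finitely many values of $M$ are dense among all square-integrable functionals, and the theorem follows.
\end{proof}

The quantum process of \cite[Section 4.5]{FHS} is the product of $M_t$ with the projection $P_t=\E[\,\cdot\,|\cF_t]$. Under additional assumptions, \cite[Section 4.9]{FHS} also constructs processes with monotonically independent increments by quantum stochastic integrals. The chaos expansion turns the first construction into one of the second kind.

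\begin{corollary}
Suppose that the restriction of $\tau$ to $[0,t]\times\R$ has compact support, and write $A(z,\dd s)=-\dd m_s+\int(y-z)^{-1}\tau(\dd s,\dd y)$ on $[0,t]$. Write $\psi\in L^2(\cF_\infty)$ as $\psi=\E\psi+Z(\varphi)$, and put $\psi_s=P_s\psi$. Then
\[
M_tP_t\psi=Z(\one_{[0,t]}\psi_-)+\int_{[0,t]\times\R}\varphi\,\dd\tau+Z(\one_{[0,t]}\,y\varphi)+\int_0^t\psi_s\,\dd m_s .
\]
\end{corollary}
\begin{proof}
By \eqref{eq:field}, $M_s=m_s+Z(\one_{[0,s]})$. By \eqref{eq:tau2},
\[
[M,\psi]_t=\int_{[0,t]\times\R}\varphi\,\dd\tau+Z\big(\one_{[0,t]}(y-M_-)\varphi\big).
\]
Insert this into $M_t\psi_t=\int_0^t\psi_-\dd M+\int_0^tM_-\dd\psi+[M,\psi]_t$. The two terms containing $M_-$ cancel.
\end{proof}

On $\Gamma(\tau)$, the first term appends a last variable, the second integrates out the last variable, and the third multiplies by its position $y$. These are the monotone creation, annihilation and gauge operators.

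\section{Problems}

Theorem \ref{thm:main} determines the chain, but it does not assert that the joint law of $X$ and $B$ is unique. We leave the following questions open.

\begin{enumerate}[\rm(1)]
\item For a L\'evy process $X$ with infinitely many jumps in bounded time intervals, can $B$ be chosen so that $X$ is a function of $B$, as in Theorem \ref{thm:det}?
\item Can one describe $B$ given a general $X$ explicitly, as \cite{BS} does for ${\rm SLE}_2$?
\item What is the dimension of the boundary of $D_t$ for the symmetric $\alpha$-stable process with $1<\alpha<2$?
\end{enumerate}

\end{document}
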